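# A short proof of the large bifurcation support theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goncharuk and Ilyashenko proved that a local family of vector fields on the sphere is determined, up to weak equivalence, by its unperturbed field and its behaviour near the large bifurcation support. We give a short proof of the full theorem. The local equivalence is first extended to a homeomorphism of the sphere by plane topology, and is then corrected along orbits. No classification of phase portraits is used.

## 1. Introduction

### Previous work and what is new

The theorem is the main result of Goncharuk and Ilyashenko [GI]. To my knowledge, theirs is the only proof so far. Bakiev and Ilyashenko [BI], who call it "a difficult result with a long proof", and Dorovskiy [Do] both quote it from [GI].

That proof occupies Sections 3–11 of [GI]. It encodes phase portraits by labelled graphs, shows that two such graphs are isotopic, and applies the classification theorem of Leontovich, Mayer and Fedorov [A1, Fe]. The isotopy requires the Boundary lemma, which builds special neighbourhoods with three types of boundary components from five kinds of canonical regions. It also requires a lemma on the image of each type, and the No-entrance, Empty annuli, Annuli faces and Correspondence lemmas.

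What is new here is the proof. It consists of three general lemmas and one direct construction. It uses no graphs, no classification theorem, no analysis of tangencies and no result of [GI]. The classical facts it relies on are listed in Section 2.

From [GI] I take the transversal circles around non-interesting nests, the observations reproved in Step 1, and the idea of locating a transversal arc by a separatrix that crosses it. The set $N$ in Step 3 is a form of the isolating blocks of Conley and Easton [CE]. Lemmas 1 and 2 are in the spirit of the classical treatment of parallel regions [A1, Ma, Ne].

### Definitions

Let $\mathrm{Vect}^*$ be the set of $C^\infty$ vector fields $u$ on $S^2$ that have finitely many cycles (closed orbits) and satisfy a Łojasiewicz inequality $|u(x)|\ge c\,\mathrm{dist}(x,p)^k$ near each singular point $p$. A *separatrix* is an orbit with a semi-orbit that bounds a hyperbolic sector. It is *stable* if its positive semi-orbit does so. We write:

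- $\mathrm{Cr}(u)$ for the union of the singular points and cycles;
- $S(u)$ for the union of $\mathrm{Cr}(u)$ and all separatrices;
- $S^+(u)$ for the union of $\mathrm{Cr}(u)$ and the stable separatrices.

An embedding $F$ is *orbital at* $x$, from $u$ to $u'$, if either $x$ and $F(x)$ are both singular, or $F$ maps an orbit arc of $u$ around $x$ onto an orbit arc of $u'$, preserving direction. It is an *equivalence* on an open set if it is orbital at every point of that set. Its inverse is then an equivalence on the image. This is the usual orbital topological equivalence.

As in [GI], homeomorphisms and embeddings of surfaces preserve orientation. Section 5 shows that this convention is necessary.

A *nest* is a maximal set of cycles with no singular points between them. A nest and its cycles are *non-interesting* in two cases:

1. the nest contains an attracting or a repelling cycle;
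2. all its cycles are semi-stable, and on one side of the nest there is only one singular point, which is hyperbolic (hence a sink or a source).

An $\alpha$- or $\omega$-limit set is *non-interesting* if it is a hyperbolic sink, a hyperbolic source or a non-interesting cycle. Otherwise it is *interesting*. The set $\mathrm{ELBS}(u)$ consists of the non-hyperbolic singular points and cycles, together with the closure of the set of nonsingular points both of whose limit sets are interesting.

Let $V=\{v_\varepsilon\}\subset\mathrm{Vect}^*$, $\varepsilon\in(\mathbb R^n,0)$, be a smooth family. Let $\mathrm{Acc}\,V$ be the set of limits of points $x_j$ lying on cycles or separatrices of $v_{\varepsilon_j}$, where $\varepsilon_j\to0$ and $\varepsilon_j=0$ is allowed. The *large bifurcation support* is
$$\mathrm{LBS}(V)=\mathrm{ELBS}(v_0)\cap(\mathrm{Sing}\,v_0\cup \mathrm{Acc}\,V).$$
It is compact and $v_0$-invariant, and it contains all non-hyperbolic singular points and cycles of $v_0$.

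**Theorem** ([GI, Main Theorem]). *Let $V,W\subset \mathrm{Vect}^*$ be smooth local families, and put $Z=\mathrm{LBS}(V)$, $Z'=\mathrm{LBS}(W)$. Let $\hat H$ be an equivalence from $v_0$ to $w_0$ on $S^2$ with $\hat H(Z)=Z'$. Let $h$ be a homeomorphism of the bases with $h(0)=0$. On an open set $U\supset Z$, let $H_\varepsilon:U\to S^2$ be equivalences from $v_\varepsilon$ to $w_{h(\varepsilon)}$ with $H_0=\hat H|_U$. Assume:*

**(N)** *For every neighbourhood $O\subset U$ of $Z$ there is a neighbourhood $O'$ of $Z'$ with $H_\varepsilon(O)\supset O'$ for small $\varepsilon$. For every neighbourhood $O'$ of $Z'$ there is a neighbourhood $O$ of $Z$ with $H_\varepsilon(O)\subset O'$ for small $\varepsilon$.*

**(C)** *The map $(\varepsilon,y)\mapsto H_\varepsilon(y)$ is continuous at $(0,x)$ for every $x\in U\cap(S(v_0)\cup\partial\,\mathrm{Acc}\,V)$.*

*Then $v_\varepsilon$ and $w_{h(\varepsilon)}$ are equivalent on $S^2$ for all small $\varepsilon$. That is, $V$ and $W$ are weakly equivalent over the same map $h$.*

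In [GI] the hypothesis is called moderate equivalence in neighbourhoods of $Z$ and $Z'$. It consists of the conditions above and the analogue of (C) for the inverse maps, which we do not need.

## 2. Classical facts

We use the Jordan–Schoenflies theorem and the following facts about $u\in\mathrm{Vect}^*$.

**Sectors** ([Du]; [DLA, §1.5]). Each singular point is a topological focus, or has a neighbourhood divided into finitely many hyperbolic, parabolic and elliptic sectors, each equivalent to its standard model. In particular, there are finitely many separatrices.

**Poincaré–Bendixson theory** ([A1]; [DLA, §1.7]). Every limit set is a singular point, a cycle or a monodromic polycycle, so it meets $\mathrm{Cr}(u)$. A transversal circle meets no cycle, and meets each orbit at most once. There are smooth transversal circles arbitrarily close to each hyperbolic sink or source and to each side of a cycle, lying in the corresponding basin.

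**Roughness** ([A2, Chapters IV–V]). Let $v_\varepsilon\to v_0$ in $C^1$. On some neighbourhood of a hyperbolic singular point or hyperbolic cycle of $v_0$, there are equivalences from $v_0$ to $v_\varepsilon$ that tend uniformly to the inclusion.

**Exit times** (Ważewski; see [Co, Chapter II]). Let $D$ be compact, and suppose that the points whose forward orbits leave $D$ immediately form a closed set. Then the exit time from $D$ is continuous where it is finite.

We also use an elementary construction, which we call *matching*. Take two families of pairwise disjoint compact orbit arcs indexed by the same compact set $J$, with continuous initial points and continuous positive durations. Mapping corresponding arcs to each other proportionally to time gives a homeomorphism between their unions. If $J$ is an interval, we may prescribe any direction-preserving homeomorphisms on the two end arcs, by interpolating linearly between two increasing homeomorphisms of $[0,1]$.

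## 3. Three lemmas

Let $u\in\mathrm{Vect}^*$ have flow $\varphi^t$, and put $\Omega=S^2\setminus S^+(u)$. A *tube* is a set $T=\bigcup_{t\ge0}\varphi^t(\Sigma)$ whose *base* $\Sigma\subset\Omega$ is a compact transversal arc or circle meeting each orbit at most once. The *sides* of $T$ are the positive semi-orbits of the endpoints of $\Sigma$, if there are any.

**Lemma 1.**

(a) *The set $\Omega$ is open and $\omega(x)$ is locally constant on it. Moreover, $\omega(x)\subset S^+(u)$, and $\mathrm{dist}(\varphi^t x,\omega(x))\to0$ as $t\to+\infty$, uniformly on compact subsets of $\Omega$.*

(b) *There is a diffeomorphism $\Omega\cong\Gamma\times\mathbb R$, with $\Gamma$ a one-dimensional manifold, that turns the flow into translation.*

(c) *The boundary of a tube $T$ consists of its base, its sides and the common $\omega$-limit set $\Lambda$ of its points. There are a homeomorphism $p:\Sigma\times[0,\infty)\to T$, with $p(x,\cdot)$ parametrizing the positive semi-orbit of $x$, and continuous maps $\theta:\Sigma\to\mathbb R/\mathbb Z$ and $\lambda:\mathbb R/\mathbb Z\to\Lambda$, such that*
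$$\mathrm{dist}\big(p(x,t),\lambda(t+\theta(x))\big)\to0\quad\text{as }t\to\infty,\text{ uniformly in }x.$$

*Proof.* (a) Suppose first that $x\in\Omega$ tends to a singular point. Either that point is a focus, or the orbit ends in a non-hyperbolic sector or between two such sectors. The models of these sectors show that all nearby orbits tend to the same point, uniformly.

Now let an orbit spiral onto a cycle or polycycle $\Lambda$. On the side of approach every corner is a hyperbolic sector, since otherwise the orbit would tend to that corner. Hence $\Lambda\subset S^+(u)$. Thus $S^+(u)$ is a finite union of orbits containing all limit sets, and so it is closed.

A hyperbolic sector, with its two separatrices and singular point counted as one arc, is a product family of arcs. Indeed, $z\mapsto z^2$ takes the hyperbolas of the model quadrant, and the boundary of the quadrant, to horizontal lines.

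Take a transversal $[0,1]$ on the side of approach, with $0\in\Lambda$ and with return map $\rho(r)<r$ for $r>0$. Concatenating the sectors with flow boxes along $\Lambda$ gives a continuous map $q:[0,1]^2\to S^2$. Here $q(0,\cdot)$ runs once around $\Lambda$, and for $r>0$ the path $q(r,\cdot)$ parametrizes the orbit arc from $r$ to $\rho(r)$. The sets $R_r=q((0,r]\times[0,1])$ are forward invariant and shrink to $\Lambda$ as $r\to0$. Our orbit enters the interior of each of them. This proves (a), and shows that the side of approach is locally constant too.

(b) By (a), each compact $C\subset\Omega$ is disjoint from $\varphi^t(C)$ for large $t$, and hence for large $|t|$. So $\mathbb R$ acts freely and properly on $\Omega$, and the quotient $\Gamma$ is a manifold [Le, Theorem 21.10]. Averaging local sections with a partition of unity gives a global section.

(c) The description of the boundary follows from (a) and (b). If $\Lambda$ is a point, take $p(x,t)=\varphi^tx$ and constant $\theta,\lambda$.

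Otherwise choose $t_0$ with $\varphi^{t_0}(\Sigma)\subset R_1$. The phase $\vartheta(q(r,s))=s \bmod 1$ is continuous on $R_1$ and increases along orbits. Put $p(x,t)=\varphi^tx$ for $t\le t_0$, and afterwards use the increment of $\vartheta$ as time. Put $\theta(x)=\vartheta(\varphi^{t_0}x)-t_0$ and $\lambda=q(0,\cdot)$. Then $p(x,t)=q(r,s)$, where $s\equiv t+\theta(x)$ and $r\to0$ uniformly as $t\to\infty$. Uniform continuity of $q$ gives the claim. ∎

Given $u,u'\in\mathrm{Vect}^*$, call a homeomorphism $F$ of $S^2$ *admissible* if $F(\mathrm{Cr}(u))=\mathrm{Cr}(u')$. Its *defect* $\mathrm{Def}\,F$ is the closure of the set of points at which it is not orbital.

**Lemma 2 (straightening).** *Let $F$ be admissible.*

(a) *If $T$ is a tube of $u$ whose boundary misses $\mathrm{Def}\,F$, there is an admissible $\tilde F$ with $\mathrm{Def}\,\tilde F\subset\mathrm{Def}\,F\setminus T$.*

(b) *If $\mathrm{Def}\,F$ misses $S^+(u)$, then $u$ and $u'$ are equivalent on $S^2$.*

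*Proof.* (a) Use the notation of Lemma 1(c). The set $T\cap\mathrm{Def}\,F$ is compact, so it lies in $p(\Sigma\times(0,a))$ for some $a$.

The disc or annulus $D=F(p(\Sigma\times[0,a]))$ misses $\mathrm{Cr}(u')$, so it contains no semi-orbit of $u'$. Near $\partial D$ the map $F^{-1}$ is an equivalence. Hence $D$ is filled by orbit arcs that enter through $F(\Sigma)$ and leave through $F(p(\Sigma\times\{a\}))$. These arcs define a homeomorphism $f$ of $\Sigma$: the orbit of $F(x)$ leaves $D$ at $F(p(f(x),a))$, and continues as $F(p(f(x),t))$ for $t\ge a$.

The same arcs give a homotopy from $f$ to the identity that fixes the endpoints of $\Sigma$. So $\theta-\theta\circ f$ lifts to a continuous function $\delta:\Sigma\to\mathbb R$ vanishing at the endpoints. Choose $b>a+\max|\delta|$ and put
$$\tilde F(p(x,t))=F\big(p(f(x),\,t+\delta(x))\big)\qquad(t\ge b).$$
Match the arcs $p(x,[0,b])$ with the $u'$-arcs from $F(x)$ to $\tilde F(p(x,b))$, prescribing $F$ on the sides. This gives a homeomorphism $T\to F(T)$ that maps semi-orbits to semi-orbits and equals $F$ on the base and the sides. Put $\tilde F=F$ outside $T$.

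As $t\to\infty$, both $p(x,t)$ and $p(f(x),t+\delta(x))$ are uniformly asymptotic to $\lambda(t+\theta(x))$. So $\tilde F$ is also continuous at $\Lambda$, and it is a homeomorphism of $S^2$. It equals $F$ on $\mathrm{Cr}(u)$ and is orbital at every point of $\overline T$, as required.

(b) The defect is a compact subset of $\Gamma\times\mathbb R$, so it meets finitely many components. In each of them it lies in the interior of a tube $\Sigma\times[c,\infty)$, where $\Sigma$ is a circle of $\Gamma$ or a long arc in a line of $\Gamma$. Apply (a) to these tubes in turn. ∎

The last lemma involves no dynamics.

**Lemma 3 (extension).** *Let $X\subset S^2$ be compact with finitely many components, and let $f_\varepsilon$ be embeddings of an open set $U\supset X$ into $S^2$. Assume:*

(i) *$f_\varepsilon(y)\to x$ as $(\varepsilon,y)\to(0,x)$, for each $x\in\partial X$;*

(ii) *each neighbourhood of $X$ contains $f_\varepsilon(O)$, for some neighbourhood $O$ of $X$ and all small $\varepsilon$.*

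*Let $O_Y\subset U$ be disjoint open neighbourhoods of the components $Y$ of $X$. Then there is an open neighbourhood $P\subset U$ of $X$ such that, for small $\varepsilon$, the map $f_\varepsilon|_P$ extends to a homeomorphism of $S^2$ that preserves each $O_Y$ and is the identity outside their union.*

*Proof.* It suffices to treat one component $Y\neq S^2$ and then compose the resulting homeomorphisms.

The components of $S^2\setminus Y$ are open discs. Choose finitely many of them, $\Delta_1,\dots,\Delta_k$ with $k\ge1$, that cover $S^2\setminus O_Y$. Take $k\ge2$ unless $S^2\setminus Y$ is connected. Choose closed discs $E_i\subset\Delta_i$ whose union $E$ still covers $S^2\setminus O_Y$, and put $2\eta=\mathrm{dist}(Y,E)$.

By (i) and compactness, $\partial Y$ has a neighbourhood, lying within $\eta$ of $Y$, in which $f_\varepsilon$ moves points by less than $\eta$ for small $\varepsilon$. Choose closed discs $D_i\subset\Delta_i$ with $E_i\subset\mathrm{int}\,D_i$ and with $\partial D_i$ in this neighbourhood. Then $f_\varepsilon|_{\partial D_i}$ is homotopic to the inclusion in $S^2\setminus E$.

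Put $P_Y=S^2\setminus\bigcup\mathrm{int}\,D_i$. The complement of $f_\varepsilon(\mathrm{int}\,P_Y)$ consists of disjoint closed discs $D_i'$ with oriented boundaries $f_\varepsilon(\partial D_i)$. We claim that $E_i\subset\mathrm{int}\,D_i'$.

If $k\ge2$, place a point of another disc $E_j$ at infinity. Then $\partial D_i$ has winding number $+1$ about every point of $E_i$. The homotopic curve $\partial D_i'$ does too, which proves the claim.

If $k=1$, we can choose $D_1$ so that $P_Y$ is an arbitrarily small neighbourhood of $Y$. The connected set $f_\varepsilon(P_Y)$ then lies close to $X$ by (ii), and close to the component $Y$ by (i). So it misses $E_1$, which again proves the claim.

Now use $f_\varepsilon$ on $P_Y$ and the identity on $E$. By the Schoenflies theorem, these maps extend to homeomorphisms of annuli $D_i\setminus\mathrm{int}\,E_i\to D_i'\setminus\mathrm{int}\,E_i$. Take $P=\bigcup_Y\mathrm{int}\,P_Y$. ∎

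## 4. Proof of the theorem

Write $w_\varepsilon$ for $w_{h(\varepsilon)}$.

### Step 1. Adding the hyperbolic points and cycles

Put $X=Z\cup\mathrm{Cr}(v_0)$ and $X'=Z'\cup\mathrm{Cr}(w_0)=\hat H(X)$. The set $X$ is compact and invariant. It has finitely many components, since each contains a singular point or a cycle.

> **(1)** Every neighbourhood of $X$ contains $\mathrm{Cr}(v_\varepsilon)$ for small $\varepsilon$. The same holds for $X'$ and $w_\varepsilon$.

Otherwise some $x\notin X$ is a limit of points of $\mathrm{Cr}(v_{\varepsilon_j})$ with $\varepsilon_j\to0$. Since $x$ is nonsingular, these points eventually lie on cycles. So $x\in\mathrm{Acc}\,V$, and therefore $x\notin\mathrm{ELBS}(v_0)$. The orbit of $x$ then crosses a transversal circle near a non-interesting limit set. Nearby orbits of nearby fields cross this circle too, so they are not cycles. This contradiction proves (1).

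The singular points and cycles in $X\setminus Z$ are hyperbolic, and so are their images in $X'\setminus Z'$. Using (N), shrink $U$ so that $U$ and $H_\varepsilon(U)$ stay away from these two sets respectively. Near each such point or cycle define $H_\varepsilon=\psi'_\varepsilon\circ\hat H\circ\psi_\varepsilon^{-1}$, where $\psi_\varepsilon$ and $\psi'_\varepsilon$ are given by roughness for $V$ and $W$. These equivalences tend uniformly to $\hat H$. So $U$ is now a neighbourhood of $X$, condition (N) holds for $X$ and $X'$, and (C) still holds.

Condition (C) applies at every point of $\partial X$. Indeed, let $x\in\partial X\setminus S(v_0)$. Then $x$ is a limit of points whose limit sets are both interesting. By Lemma 1(a), applied in both time directions, the limit sets are constant near $x$. Hence a neighbourhood of $x$ lies in $\mathrm{ELBS}(v_0)$. So $X$ coincides with $\mathrm{Acc}\,V$ near $x$, and $x\in\partial\,\mathrm{Acc}\,V$.

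### Step 2. Cutting off the non-interesting sets

Enclose each non-interesting nest of $v_0$ of the first kind in a closed annulus. Enclose each nest of the second kind, together with its hyperbolic point, in a closed disc. Enclose each remaining hyperbolic sink or source in a small closed disc.

Call these sets *caps*. Bound them by smooth transversal circles close to the extreme cycles or to the points, so that the caps are disjoint and contain no other singular points. Let $M$ be the complement of their interiors. For small $\varepsilon$:

> **(2)** $\partial M$ is transversal to $v_\varepsilon$. All singular points of $v_\varepsilon$ in the caps are sinks or sources. No orbit of $v_\varepsilon$ both enters and leaves the same cap.

The last assertion is clear for a disc. In an annular cap, the two boundary circles are separated by a thin annulus around the attracting or repelling cycle. Orbits can only enter this thin annulus, or only leave it.

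The set $\partial M$ lies in the open basins of non-interesting sets, so it misses $X$. Let $K$ be the union of the $v_0$-orbits contained in $M$. It is compact, and $X\cap M\subset K\subset\mathrm{int}\,M$.

> **(3)** $K\setminus X$ is open and misses $\mathrm{Acc}\,V$. In particular, $\partial K\subset X$.

Indeed, a point $x\in K\setminus X$ has interesting limit sets but is not in $Z$. So $x\notin\mathrm{Acc}\,V$, and hence $x\notin S(v_0)$. By Lemma 1(a), nearby points have the same limit sets as $x$. By (2), their orbits stay in $M$. This proves (3).

Put $M'=\hat H(M)$ and $K'=\hat H(K)$. We may assume that $\partial M'$ is smooth and transversal to $w_0$. To see this, apply Lemma 1(b) to $w_0$ or to $-w_0$. Each circle of $\partial M'$ is then the graph of a continuous function over a circle of $\Gamma$, and we slide it along orbits onto a nearby smooth graph. This changes $\hat H$ only near $\partial M$, and we shrink $U$ to avoid the change.

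Apply Lemma 3 to $f_\varepsilon=\hat H^{-1}\circ H_\varepsilon$, with connected neighbourhoods $O_Y$ that miss $\partial M$, and compose the result with $\hat H$. We obtain a fixed open set $P\supset X$ and homeomorphisms $F_\varepsilon$ of $S^2$ with
$$F_\varepsilon=H_\varepsilon\ \text{ on }P,\qquad F_\varepsilon=\hat H\ \text{ on }\partial M,\qquad F_\varepsilon(M)=M'.$$
By (1) and (N), we have $\mathrm{Cr}(v_\varepsilon)\subset P$ and $\mathrm{Cr}(w_\varepsilon)\subset F_\varepsilon(P)$ for small $\varepsilon$. So $F_\varepsilon$ is admissible.

### Step 3. Correcting the map on $M$

**Proposition 4.** *For small $\varepsilon$ there is a homeomorphism $G:M\to M'$ that is orbital from $v_\varepsilon$ to $w_\varepsilon$ outside $K\setminus P$, equals $F_\varepsilon$ on $\mathrm{Cr}(v_\varepsilon)\cap M$, and maps each boundary circle $l$ onto $\hat H(l)$.*

*Proof.* A *segment* is a maximal orbit arc in $M$ or in $M'$, of finite or infinite duration. Let $t^+_\varepsilon(x),t^-_\varepsilon(x)\in[0,\infty]$ be the forward and backward exit times from $M$ under $v_\varepsilon$. Call $d_\varepsilon=\min(t_\varepsilon^+,t_\varepsilon^-)$ the *depth*. By transversality, these functions are continuous in $(\varepsilon,x)$ with values in $[0,\infty]$. Also $K=\{d_0=\infty\}$. Define $d'_\varepsilon$ on $M'$ in the same way.

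**(a) Depths are comparable.** *For each $s<\infty$ there is $s'<\infty$ such that, for small $\varepsilon$, the inequality $d_\varepsilon(x)\le s$ implies $d'_\varepsilon(F_\varepsilon x)\le s'$. The same holds for $F_\varepsilon^{-1}$.*

The compact set $Q=\{d_0\le s+1\}$ contains $\{d_\varepsilon\le s\}$ for small $\varepsilon$, and it misses $X$. By (N), $F_\varepsilon(Q)$ misses a fixed open set $O'\supset X'\supset\partial K'$.

Each point of $Q$ is joined to $\partial M$ by an orbit arc in $Q$. The image of this arc misses $\partial K'$ and ends outside $K'$, so it misses $K'$. Thus $F_\varepsilon(Q)$ lies in the fixed compact set $M'\setminus(O'\cup K')$, on which $d'_\varepsilon$ is uniformly bounded for small $\varepsilon$. The argument for $F_\varepsilon^{-1}$ is identical.

**(b) The block $N$.** Let $I\subset\partial M$ and $I'\subset\partial M'$ be the unions of the circles through which orbits enter $M$ and $M'$. Consider the closed set $A_0=\{x\in I:t_0^+(x)=\infty\}$. By Lemma 1(a) and (2), its boundary points in $I$ lie on stable separatrices, so there are finitely many of them. Hence $A_0$ is a finite union of points, arcs and circles. Choose a set $B$ with one point in each component of $I\setminus A_0$.

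By (3), $P\cup K$ is a neighbourhood of $K$. Using this and (a), choose in turn $s$, $s'$ and $\tau>s$ such that, for small $\varepsilon$,
$$d_\varepsilon(x)\ge\tau\ \Longrightarrow\ d'_\varepsilon(F_\varepsilon x)>s'\ \Longrightarrow\ d_\varepsilon(x)>s\ \Longrightarrow\ x\in P\cup K.\tag{4}$$
When choosing $s'$, also make it larger than the durations of the $w_\varepsilon$-segments that start in $\hat H(B)$.

Slightly enlarge the points and arcs of $A_0$ to disjoint closed arcs. Together with the circles of $A_0$, they form a closed neighbourhood $A\subset I\setminus B$ of $A_0$, which we take so small that $t_0^+>2\tau$ on it. Put $J=\overline{I\setminus A}$. Each component of $J$ contains one point of $B$. For small $\varepsilon$, the function $t_\varepsilon^+$ exceeds $2\tau$ on $A$ and is uniformly bounded on $J$.

All these choices are independent of $\varepsilon$. Now take $\varepsilon$ small and write $u=v_\varepsilon$, $u'=w_\varepsilon$ and $F=F_\varepsilon$. Let $L$ be the compact set obtained from $M$ by removing the $u$-segments that start in $I\setminus A$. Put
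$$N=\{x\in L:d_\varepsilon(x)\ge\tau\},\qquad N'=F(N).$$

The segments that start in $J$ have uniformly bounded depth, whereas $d_\varepsilon\to\infty$ uniformly on $K$ as $\varepsilon\to0$. So these segments miss $K$, and $\mathrm{int}\,N$ contains both $K$ and $\mathrm{Cr}(u)\cap M$. Since $F$ is admissible, $\mathrm{int}\,N'$ contains $\mathrm{Cr}(u')\cap M'$. By Poincaré–Bendixson:

> **(5)** Every semi-orbit of $u'$ contained in $M'$ meets $\mathrm{int}\,N'$.

Every segment in $L$ lasts longer than $2\tau$. So $L$ consists of $N$ with pairwise disjoint *tails* attached. A tail is the forward arc to $\partial M$ from a point $x\in N$ with $t^+_\varepsilon(x)=\tau$, or the backward arc from a point $x\in N$ with $t_\varepsilon^-(x)=\tau$. We call $x$ its *foot*. Feet lie in $\partial N$, hence outside $K$, and so they lie in $P$ by (4).

**(c) Extension along the tails.** *If $x$ is the foot of a forward tail, the forward $u'$-orbit of $F(x)$ reaches $\partial M'$ without meeting $N'$ again. The same holds backwards.*

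The orbit leaves $N'$ immediately, because $x\in P$. Suppose that it returns to $N'$ within $M'$, for the first time at $F(y)$. By (4), the depth exceeds $s'$ at $F(x)$ and at $F(y)$. Both exit times are monotone along a segment, so the depth exceeds $s'$ on the whole arc between these points.

By (4) again, the preimage of the open arc lies in $(P\cup K)\setminus N\subset P$. It is therefore a forward $u$-arc from $x$, that is, a part of the tail of $x$. But this tail does not return to $N$, a contradiction. By (5), the orbit of $F(x)$ must then reach $\partial M'$.

It follows that these $u'$-tails are pairwise disjoint and meet $N'$ only at their feet. Matching the $u$-tails with them extends $F|_N$ to an embedding $G:L\to M'$. Since $N\subset P\cup K$, this embedding is orbital outside $K\setminus P$.

At each $x\in L$, either $G$ is orbital or $x\in\mathrm{int}\,N$. So $G(L)$ meets each $u'$-segment in a subset that is both open and closed, and $G(L)$ is a union of segments. The remaining $u'$-segments have finite duration by (5). They are exactly those that start in $I'\setminus G(A)$.

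**(d) Where the tails end.** Let $l$ be a circle of $\partial M$ contained in $L$. The tails ending on $l$, without their feet, form a component of $M\setminus N$ that meets $\partial M$ only in $l$. The corresponding $u'$-tails start into the $F$-image of this component, and by (c) they cannot leave it. Hence $G(l)=F(l)=\hat H(l)$.

Now let $\alpha$ be a component of $A$ that is an arc. It contains a point $a\in A_0$ on a stable separatrix of $v_0$. As $\varepsilon\to0$, the foot of the tail through $a$ tends to the point $x_0\in P$ reached from $a$ along this separatrix in time $\tau$. By (C), the image of the foot tends to $\hat H(x_0)$. Following its orbit back to $I'$ gives $G(a)\to\hat H(a)$.

Moreover, $G(\alpha)$ misses $\hat H(B)$, because the segments that start there are too short to meet $N'$. So for small $\varepsilon$, the arcs $G(\alpha)$ and $\hat H(\alpha)$ lie in the same component of $I'\setminus\hat H(B)$.

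The map $G|_A$ preserves the boundary orientation, because the band of tails over each component of $A$ is attached to $\mathrm{int}\,N$, where $G=F$. Different arcs of $A$ lie in different components of $I\setminus B$. Therefore $G|_A$ extends to an orientation-preserving homeomorphism $g:I\to I'$ that equals $\hat H$ on $B$.

**(e) Filling in the remaining segments.** For $x\in J$, match the $u$-segment from $x$ with the $u'$-segment from $g(x)$. On the segments from the endpoints of $J$, which lie in $L$, prescribe the map $G$ already defined. By (c), the result is a homeomorphism $G:M\to M'$, orbital outside $K\setminus P$. It preserves orientation, since each component of $M$ meets $I$ or meets $K\subset\mathrm{int}\,N$.

It remains to consider a boundary circle $l$ not contained in $L$. It contains an end of a segment that starts in $J$. By connectedness, it contains an end of the segment from some $b\in B$. The map $G$ takes this segment to the $u'$-segment from $\hat H(b)$. For small $\varepsilon$, these two segments join the same boundary circles as they do for $\varepsilon=0$. Hence $G(l)=\hat H(l)$. ∎

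### Step 4. Removing the remaining defect

Keep the notation $u,u',F$. On each circle of $\partial M$, the map $F^{-1}\circ G$ is an orientation-preserving homeomorphism, so it is isotopic to the identity. Hence $G$ extends to a homeomorphism of $S^2$ that equals $F$ on the caps outside thin collars of $\partial M$.

This homeomorphism is admissible. Its defect misses $\mathrm{Cr}(u)$ and lies in the union of $K\setminus P$ and the caps.

Take a circle through which orbits leave $M$, and push it slightly back into $M$ along the flow. By (2), its forward orbits enter a cap, stay there, and tend to a sink or a cycle. So it is the base of a tube whose boundary misses the defect. Apply Lemma 2(a) to each of these tubes. Do the same, with time reversed, for the circles through which orbits enter $M$.

The remaining defect still misses $\mathrm{Cr}(u)$. Each of its points either lies in $K\setminus P$ or has its whole $u$-orbit in a cap. Neither kind of point lies on a separatrix of $u$:

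- The set $K\setminus P$ is compact and independent of $\varepsilon$, and by (3) it misses $\mathrm{Acc}\,V$. So it misses the separatrices of $v_\varepsilon$ for small $\varepsilon$.
- By (2), no singular point in a cap has a hyperbolic sector.

Lemma 2(b) now shows that $u=v_\varepsilon$ and $u'=w_{h(\varepsilon)}$ are equivalent on $S^2$. The theorem is proved. ∎

## 5. The orientation convention

Preservation of orientation is used in [GI] (see §§8.2 and 11.4 there) and is stated explicitly in [Do]. The theorem is false without it.

Let $z$ be the height and $\phi$ the longitude on the unit sphere, and consider the fields
$$(1-z^2-\varepsilon)\,\nabla z+\kappa(z)\,\partial_\phi .$$
For $V$ take $\kappa\equiv1$. For $W$ take $\kappa=1$ near the north pole and $\kappa=-1$ near the south pole. Both large bifurcation supports consist of the two poles. The fields $v_0$ and $w_0$ are equivalent by a map $\hat H$ that rotates each parallel.

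For $\varepsilon\ne0$, let $H_\varepsilon$ be the identity near the north pole and the reflection $\phi\mapsto-\phi$ near the south pole. All these maps preserve $z$, so (N) and (C) hold for them and for their inverses. For small $\varepsilon>0$, each field has exactly two cycles. They turn in the same direction for $v_\varepsilon$ and in opposite directions for $w_\varepsilon$, so the fields are not equivalent.
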